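\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\shO}{\mathcal{O}}
\newcommand{\shC}{\mathcal{C}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{proposition*}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Berkovich log discrepancies via logarithmic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Canton's theorem that, in characteristic $p>0$, the log
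discrepancy of a valuation defined by $p^{-e}$-linear maps equals the one defined
by log resolutions, whenever such resolutions exist. The theorem is read off from
an inequality between two divisors on a single model. That inequality holds because
the Cartier operator preserves regular forms, and it is locally sharp because the
Cartier operator fixes logarithmic forms. The proof uses no quasi-monomial
valuations, retractions, or completions. It also shows that one Frobenius exponent
suffices to compute the log discrepancy of every valuation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The singularities of a pair $(X,\Delta)$ are measured in birational geometry by the
log discrepancies of divisors over $X$. In characteristic $p>0$ they can also be
measured by splittings of Frobenius. Hara and Watanabe \cite{HW} related the two
when they proved that $F$-pure pairs are log canonical. This note concerns an exact
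form of that relation, valid for all real valuations.

\subsection{Log discrepancies}

In characteristic zero, the log discrepancy was extended from divisors to the space
$\Val_X$ of real valuations centered on $X$ by Favre and Jonsson for smooth surfaces
\cite{FJ}, and in higher dimensions in work including \cite{JM,BdFFU}. Jonsson and
Musta\c{t}\u{a} define this extension, $A_{(X,\Delta)}(v)$, as a supremum over log
resolutions. In characteristic $p$, Canton \cite{Can} started from a formula of
Cascini, Musta\c{t}\u{a}, and Schwede for divisors, and defined an extension
$A(v;\shC^X\cdot\Delta)$ that needs no resolutions. His main theorem says that the
two extensions agree when log resolutions exist.

His proof, the only one we know of, goes through quasi-monomial valuations. It
computes the Frobenius invariant of a discrete valuation and then, in a completed
local ring, of a monomial valuation \cite[3.6, 3.9, 3.10]{Can}. It deduces the
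theorem for quasi-monomial valuations \cite[4.3]{Can}, and shows by a Jacobian
estimate that log discrepancies are monotone along retractions \cite[4.4]{Can}.
It next finds, by noetherian induction, a cofinal family of retractions of $v$ with
the same center as $v$. Finally it passes to the supremum, using the approximation
result \cite[Lemma 4.7]{JM}. The proof given here needs none of these intermediate
results.

\subsection{Statement of results}

Let $X$ be a normal variety over an algebraically closed field of characteristic
$p>0$, with function field $L$. Fix a nonzero rational top form $\eta$, and let $K_Y$
be its divisor on a model $Y$ of $X$. With $T$ the Cartier operator on rational top
forms, put
\[ \Sigma_e=\{f\in L : T^e(f\eta)=\eta\},\qquad e\ge1. \]
Our argument rests on the following statement, which involves only divisors.

\begin{proposition*}[Proposition \ref{key}]
Let $D$ be a reduced snc divisor on a smooth model $Y$.
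\begin{enumerate}
\item At each point of $Y$, the divisor $(p^e-1)(K_Y+D)$ has a local equation
in $\Sigma_e$.
\item If $f\in\Sigma_e$, and $K_Y$ and $\Div_Y(f)$ are supported on $D$, then
$\Div_Y(f)\le(p^e-1)(K_Y+D)$.
\end{enumerate}
\end{proposition*}

Up to a common additive term, $A_{(X,\Delta)}(v)$ is the supremum of the numbers
$v(K_Y+D)$, and $A(v;\shC^X\cdot\Delta)$ is the supremum of the numbers
$v(f)/(p^e-1)$ with $f\in\Sigma_e$. So applying $v$ to (1) and (2) gives the two
inequalities in Canton's theorem.

\begin{mainthm}[Theorem \ref{main}; {\cite[Theorem 4.6]{Can}}]
Let $\Delta\ge0$ be a $\Q$-divisor on $X$ such that $K_X+\Delta$ is $\Q$-Cartier of
index prime to $p$. If every reduced Weil divisor on $X$ has a log resolution, then
\[ A_{(X,\Delta)}(v)=A(v;\shC^X\cdot\Delta)\quad\text{for all } v\in\Val_X. \]
\end{mainthm}

The proposition holds for each $e$ separately. As a result, the suprema over
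exponents and iterates in Canton's definition can be dropped, and the
Cascini--Musta\c{t}\u{a}--Schwede formula holds unchanged for every valuation
(Corollary \ref{formulas}).

Beyond basic facts about normal varieties, the only result we quote is the classical
Cartier isomorphism. The ingredients of the proof have precedents. Part (2) is a count
of pole orders of the kind behind \cite[Theorem 3.3]{HW} and the
Cascini--Musta\c{t}\u{a}--Schwede formula \cite[3.6, 4.1]{Can}. The Cartier operator
on rational top forms is used in a similar way, for divisorial log discrepancies, by
Fang, Han, and Xia \cite{FHX} and by Ajit and Apsley \cite[\S3]{AA}. Part (1) is the
standard toric splitting \cite[Chapter 1]{BK}, written in terms of forms. The ideas of
resolving the divisor of a test function and of testing against a monomial both occur
in the last step of Canton's proof. Our contribution is to apply them to divisors on
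one model rather than to retractions of $v$, and to observe that they then prove the
whole theorem.

\subsection{Structure of the paper}

Section \ref{background} recalls geometric log discrepancies and the Cartier operator.
Section \ref{cartier} recalls Canton's definition and rewrites it in terms of
$\Sigma_e$. Section \ref{proof} proves the Main Theorem. Section \ref{connections}
records some consequences of the method, which the proof does not use.

\section{Notation and background}\label{background}

\subsection{Conventions}

\begin{enumerate}
\item The field $k$ is algebraically closed of characteristic $p>0$. The letter $e$
denotes a positive integer, and $q=p^e$.

\item $X$ is a normal $k$-variety of dimension $n$ with function field $L$. A
\emph{model} is a normal variety $Y$ with a proper birational morphism
$\pi\colon Y\to X$.

\item We write $\omega_L=\Omega^n_{L/k}$, a one-dimensional $L$-vector space. At a smooth
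point $y$ of a model $Y$, the regular forms make up a submodule
$\omega_{Y,y}\subseteq\omega_L$. We fix $0\ne\eta\in\omega_L$ and put $K_Y=\Div_Y(\eta)$
on every model, so that $\pi_*K_Y=K_X$.

\item $\Delta$ is an effective $\Q$-divisor on $X$, and $K_X+\Delta$ is $\Q$-Cartier of
index prime to $p$. We call $e$ \emph{admissible} if $(q-1)(K_X+\Delta)$ is Cartier.
Admissible integers exist, and their multiples are admissible.

\item $\Val_X$ is the set of real valuations on $L$ having a center on $X$. Such a
valuation $v$ has a center $c_Y(v)$ on every model $Y$. If $B$ is a $\Q$-divisor on $Y$
and $mB=\Div_Y(g)$ near $c_Y(v)$, with $m\ge1$, we put $v(B)=v(g)/m$. This is linear
in $B$, invariant under pullback, and nonnegative when $B$ is effective.

\item A \emph{log resolution} of a reduced divisor $N$ on $X$ is a smooth model whose
exceptional locus is a divisor, and on which the union of this divisor with the strict
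transform of $N$ has simple normal crossings (snc).
\end{enumerate}

\subsection{Geometric log discrepancies}

On a model $Y$, define $\Delta_Y$ by $K_Y+\Delta_Y=\pi^*(K_X+\Delta)$. A prime divisor
$G\subset Y$ has log discrepancy $A_{(X,\Delta)}(G)=1-\ord_G(\Delta_Y)$.

Write $(Y,D)\succeq(X,\Delta)$ if $Y$ is a log resolution of the support of $\Delta$ and
$D=\sum_iD_i$ is a reduced snc divisor containing the exceptional locus and the strict
transform of that support. Then $\Delta_Y$ is supported on $D$. (Hence
$\pi^*(K_X+\Delta)$ is supported on $K_Y$ and $D$, a condition listed separately
in \cite[4.2]{Can}.)

\begin{definition}[{\cite[\S5]{JM}, \cite[\S4]{Can}}]
For $v\in\Val_X$,
\[ A_{(X,\Delta)}(v)=\sup_{(Y,D)\succeq(X,\Delta)}\ \sum_i v(D_i)\,A_{(X,\Delta)}(D_i). \]
\end{definition}

In those references the sum is written $A_{(X,\Delta)}(r_{(Y,D)}(v))$. The retraction
$r_{(Y,D)}(v)$ takes the same values as $v$ on the $D_i$, and its log discrepancy is by
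definition this sum. Since
\[ \sum_iA_{(X,\Delta)}(D_i)\,D_i=D-\Delta_Y=K_Y+D-\pi^*(K_X+\Delta), \]
the definition reads
\begin{equation}\label{geometric side}
A_{(X,\Delta)}(v)=\sup_{(Y,D)\succeq(X,\Delta)}v(K_Y+D)\;-\;v(K_X+\Delta).
\end{equation}

\subsection{The Cartier operator}

\begin{theorem}[Cartier; see {\cite[Theorem 7.2]{Katz}, \cite[\S1.3]{BK}}]
On a smooth $k$-variety $Y$ of dimension $n$ there is an isomorphism of sheaves of
abelian groups $\Omega_Y^n\to\Omega^n_Y/d\Omega_Y^{n-1}$ such that
\[ a\,df_1\wedge\dots\wedge df_n\longmapsto
\bigl[a^p(f_1\cdots f_n)^{p-1}df_1\wedge\dots\wedge df_n\bigr]. \]
\end{theorem}

The \emph{Cartier operator} is the quotient map followed by the inverse of this
isomorphism. At the generic point it is an additive map $T\colon\omega_L\to\omega_L$,
which by the displayed formula depends only on $L$. We use three immediate properties.
\begin{enumerate}
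\item[(T1)] $T(a^p\alpha)=a\,T(\alpha)$ for $a\in L$ and $\alpha\in\omega_L$.
\item[(T2)] $T(\omega_{Y,y})\subseteq\omega_{Y,y}$ at every smooth point $y$ of a model.
\item[(T3)] $T$ fixes every \emph{logarithmic form}
$\frac{df_1}{f_1}\wedge\dots\wedge\frac{df_n}{f_n}$, where $f_i\in L^\times$.
\end{enumerate}
For (T3), take $a=(f_1\cdots f_n)^{-1}$ in the formula.

\begin{lemma}\label{log form}
Let $Y$ be a model, $D$ a reduced divisor on $Y$, and $y$ a point near which $Y$ is
smooth and $D$ is snc. Some nonzero logarithmic form $\theta$ has $\Div_Y(\theta)=-D$
near $y$.
\end{lemma}

\begin{proof}
Specializing $y$ within the snc locus, we may assume it is closed. Choose regular
parameters $t_1,\dots,t_n$ at $y$ with $D=\Div_Y(t_1\cdots t_r)$ near $y$. As
$dt_1\wedge\dots\wedge dt_n$ generates $\omega_{Y,y}$, we can take
\[ \theta=\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_r}{t_r}\wedge
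\frac{d(1+t_{r+1})}{1+t_{r+1}}\wedge\dots\wedge\frac{d(1+t_n)}{1+t_n}.\qedhere \]
\end{proof}

\section{Log discrepancies of Cartier subalgebras}\label{cartier}

An additive map $\psi\colon L\to L$ is \emph{$p^{-e}$-linear} if $\psi(a^qf)=a\,\psi(f)$
for all $a,f\in L$. For admissible $e$ and $x\in X$, the stalk $(\shC^X\cdot\Delta)_{e,x}$
of the Cartier subalgebra of the pair consists of the $p^{-e}$-linear maps that send
$\shO_X((q-1)\Delta)_x$ into $\shO_{X,x}$. The subalgebra is zero in the other positive
degrees.

\begin{definition}[{\cite[3.3]{Can}}]\label{Canton definition}
For $v\in\Val_X$ and a nonzero $p^{-e}$-linear map $\psi$, put
\[ A(v;\psi)=\sup_{m\ge1,\ f\in L^\times}\frac{v(f)-q^m\,v(\psi^m(f))}{q^m-1}. \]
Then $A(v;\shC^X\cdot\Delta)$ is the supremum of $A(v;\psi)$ over all admissible $e$ and
all nonzero $\psi\in(\shC^X\cdot\Delta)_{e,x}$, where $x=c_X(v)$.
\end{definition}

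For $h\in L$, property (T1) shows that
\[ \psi_{e,h}(f)=T^e(hf\eta)/\eta \]
defines a $p^{-e}$-linear map. The next lemma is the usual dictionary between such maps
and divisors, which \cite[\S2]{Can} takes as background from duality; cf.\
\cite[\S1.3]{BK}. We prove it only to be self-contained.

\begin{lemma}\label{dictionary}
Every nonzero $p^{-e}$-linear map is $\psi_{e,h}$ for some $h\in L^\times$. For admissible
$e$, it lies in $(\shC^X\cdot\Delta)_{e,x}$ if and only if
$\Div_X(h)\ge(q-1)(K_X+\Delta)$ near $x$.
\end{lemma}

\begin{proof}
Since $T^e\neq0$, the assignment $h\mapsto\psi_{e,h}$ is an injective linear map from the
finite-dimensional $L$-vector space $F^e_*L$ to its dual. So it is bijective.

As $X$ is normal, both conditions in the second assertion can be tested at the generic
points of the prime divisors $G$ through $x$. Let $t$ be a uniformizer of $\shO_{X,G}$,
so that $\shO_{X,G}\,\eta=t^{\ord_G(K_X)}\omega_{X,G}$. By (T1), the map $\psi_{e,h}$
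sends $\shO_X((q-1)\Delta)_G$ into $\shO_{X,G}$ exactly when
\[ T^e(t^c\omega_{X,G})\subseteq\omega_{X,G},\qquad\text{where }
c=\ord_G(h)-(q-1)\ord_G(K_X+\Delta). \]
If $c\ge0$, this holds by (T2). If $c<0$, it fails: by Lemma \ref{log form},
$t^c\omega_{X,G}$ contains a logarithmic form with a simple pole along $G$, and $T$ fixes
this form.
\end{proof}

We now rewrite Definition \ref{Canton definition}. Put
\[ \Sigma_e=\{f\in L:T^e(f\eta)=\eta\},\qquad
S_e(v)=\sup_{f\in\Sigma_e}\frac{v(f)}{q-1}. \]
In the supremum defining $A(v;\psi)$, a term with $\psi^m(f)=0$ is $-\infty$, and any
other term is unchanged when $f$ is divided by $\psi^m(f)^{q^m}$. So we may restrict to
those $f$ with $\psi^m(f)=1$. For $\psi=\psi_{e,h}$, this condition says
$h^{1+q+\dots+q^{m-1}}f\in\Sigma_{me}$, by (T1). Hence
\[ A(v;\psi_{e,h})=\sup_{m\ge1}S_{me}(v)-\frac{v(h)}{q-1}. \]
Among the $h$ allowed by Lemma \ref{dictionary} at $x=c_X(v)$, the least value of
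$v(h)/(q-1)$ is $v(K_X+\Delta)$, taken at a local equation of $(q-1)(K_X+\Delta)$.
Therefore
\begin{equation}\label{Frobenius side}
A(v;\shC^X\cdot\Delta)=\sup_{e\text{ admissible}}S_e(v)\;-\;v(K_X+\Delta).
\end{equation}

\section{Proof of the Main Theorem}\label{proof}

\begin{proposition}\label{key}
Let $D$ be a reduced snc divisor on a smooth model $Y$, and let $e\ge1$.
\begin{enumerate}
\item At each point $y\in Y$, the divisor $(q-1)(K_Y+D)$ has a local equation
in $\Sigma_e$.
\item If $f\in\Sigma_e$, and $K_Y$ and $\Div_Y(f)$ are supported on $D$, then
$\Div_Y(f)\le(q-1)(K_Y+D)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Write $\eta=g\theta$ with $\theta$ as in Lemma \ref{log form}. Then $g$ is a local
equation of $K_Y+D$ at $y$, and $g^{q-1}\in\Sigma_e$ because, by (T1) and (T3),
\[ T^e(g^{q-1}\eta)=T^e(g^q\theta)=g\theta=\eta. \]

(2) Both sides are supported on $D$. Let $G$ be a component of $D$, let $t$ be a
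uniformizer of $\shO_{Y,G}$, and put $a=\ord_G(K_Y+D)=\ord_G(\eta)+1$. The form
\[ T^e(t^{-qa}f\eta)=t^{-a}\eta \]
has a pole along $G$. By (T2), so does $t^{-qa}f\eta$. Thus
$-qa+\ord_G(f)+(a-1)\le-1$, that is, $\ord_G(f)\le(q-1)a$.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.6]{Can}}]\label{main}
Let $\Delta\ge0$ be a $\Q$-divisor on the normal variety $X$ such that $K_X+\Delta$ is
$\Q$-Cartier of index prime to $p$. If every reduced Weil divisor on $X$ has a log
resolution, then $A_{(X,\Delta)}(v)=A(v;\shC^X\cdot\Delta)$ for all $v\in\Val_X$.
\end{theorem}

\begin{proof}
By \eqref{geometric side} and \eqref{Frobenius side}, it is enough to prove, for every
$e\ge1$, the equality
\begin{equation}\label{equality}
S_e(v)=\sup_{(Y,D)\succeq(X,\Delta)}v(K_Y+D)
\end{equation}
in $(-\infty,+\infty]$.

Let $(Y,D)\succeq(X,\Delta)$. Proposition \ref{key}(1), at the point $c_Y(v)$, gives
$f\in\Sigma_e$ with $v(f)=(q-1)\,v(K_Y+D)$. This proves $\ge$.

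Let $f\in\Sigma_e$. Take a log resolution $Y$ of the union $N$ of the supports of
$\Delta$, $K_X$, and $\Div_X(f)$, and let $D$ be the union of the exceptional locus and
the strict transform of $N$. Then $(Y,D)\succeq(X,\Delta)$, and $K_Y$ and $\Div_Y(f)$ are
supported on $D$. Applying $v$ to Proposition \ref{key}(2) gives
$v(f)\le(q-1)\,v(K_Y+D)$. This proves $\le$.
\end{proof}

\section{Connections with other formulas}\label{connections}

\begin{corollary}\label{formulas}
Keep the hypotheses of Theorem \ref{main}, and let $v\in\Val_X$.
\begin{enumerate}
\item Fix one admissible $e$ and a local equation $h$ of $(q-1)(K_X+\Delta)$ at $c_X(v)$.
Then
\[ A_{(X,\Delta)}(v)=\sup\{v(f)/(q-1) : f\in L,\ \psi_{e,h}(f)=1\}. \]
\item With $\theta$ ranging over the nonzero logarithmic forms,
\[ A_{(X,\Delta)}(v)+v(K_X+\Delta)=\sup_\theta v(\eta/\theta). \]
\end{enumerate}
\end{corollary}

\begin{proof}
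The supremum in (1) is $S_e(v)-v(K_X+\Delta)$, so (1) follows from
\eqref{geometric side} and \eqref{equality}. The proof of Proposition \ref{key}(1) shows
that each $v(K_Y+D)$ has the form $v(\eta/\theta)$, and that
$(\eta/\theta)^{q-1}\in\Sigma_e$ for every $\theta$. So the supremum in (2) lies between
the two sides of \eqref{equality}.
\end{proof}

\begin{remark}
Formula (2) should be compared with Temkin's K\"ahler seminorm \cite{Tem}, the largest
seminorm on differentials with $\|df\|\le|f|$. Mauri, Mazzon, and Stevenson \cite{MMS}
relate that seminorm to log discrepancies in characteristic zero.
\end{remark}

Finally, the values at divisorial and quasi-monomial valuations, which our proof bypassed,
also follow from (T1)--(T3). No hypothesis on resolutions is needed.

\begin{proposition}[cf.\ {\cite[4.1, 4.3]{Can}}]\label{monomial}
Let $v\in\Val_X$, let $D$ be a reduced divisor on a model $Y$, and put $y=c_Y(v)$ and
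$R=\shO_{Y,y}$. Assume that, near $y$, the model is smooth, $D$ is snc, and $\Delta_Y$ is
supported on $D$. Let $t_1,\dots,t_r$ be local equations of the components $D_1,\dots,D_r$
through $y$. Suppose $v$ is monomial, in the sense that each $g\in R$ lies in the ideal
generated by the monomials $t^a$ with $v(t^a)\ge v(g)$. Then
\[ A(v;\shC^X\cdot\Delta)=\sum_{i=1}^r v(t_i)\,A_{(X,\Delta)}(D_i). \]
\end{proposition}

\begin{proof}
Neither side depends on $\eta$, so take $\eta=\theta$ as in Lemma \ref{log form}. Then
$K_Y+D=0$ near $y$, and the right side is $v(D-\Delta_Y)=-v(K_X+\Delta)$. By
\eqref{Frobenius side}, it suffices to show $S_e(v)=0$ for all $e$. Since
$1\in\Sigma_e$, we have $S_e(v)\ge0$.

Given $a\in\mathbb{Z}_{\ge0}^r$, put $b_i=\lceil a_i/q\rceil$ and
$\mathbf 1=(1,\dots,1)$. Then
\[ t^aR\,\eta=t^{a-\mathbf 1}\omega_{Y,y}\subseteq t^{q(b-\mathbf 1)}\omega_{Y,y}, \]
and $T^e$ maps the last module into $t^{b-\mathbf 1}\omega_{Y,y}=t^bR\,\eta$. As $v$ is
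monomial, it follows that $q\,v(\psi_{e,1}(g))\ge v(g)$ for all $g\in R$. Multiplying by
$q$-th powers extends this to all $g\in L$. For $g\in\Sigma_e$ it reads $v(g)\le0$.
\end{proof}

\begin{thebibliography}{BdFFU15}

\bibitem[AA26]{AA}
R.~Ajit and D.~Apsley, \emph{Uniform positivity of the $F$-signature and pure descent of
klt singularities}, arXiv:2611.26163.

\bibitem[BdFFU15]{BdFFU}
S.~Boucksom, T.~de~Fernex, C.~Favre, and S.~Urbinati, \emph{Valuation spaces and
multiplier ideals on singular varieties}, Recent advances in algebraic geometry, London
Math. Soc. Lecture Note Ser. 417, Cambridge Univ. Press, 2015.

\bibitem[BK05]{BK}
M.~Brion and S.~Kumar, \emph{Frobenius splitting methods in geometry and representation
theory}, Progr. Math. 231, Birkh\"auser, 2005.

\bibitem[Can17]{Can}
E.~Canton, \emph{Berkovich log discrepancies in positive characteristic},
arXiv:1711.03002. Statement numbers refer to the revised arXiv version.

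\bibitem[FHX26]{FHX}
Y.~Fang, J.~Han, and M.~Xia, \emph{The envelope property for unibranch projective
varieties (with an appendix on the singular Yau--Tian--Donaldson conjecture)},
arXiv:2611.26301.

\bibitem[FJ04]{FJ}
C.~Favre and M.~Jonsson, \emph{The valuative tree}, Lecture Notes in Math. 1853,
Springer, 2004.

\bibitem[HW02]{HW}
N.~Hara and K.-i.~Watanabe, \emph{F-regular and F-pure rings vs.\ log terminal and log
canonical singularities}, J. Algebraic Geom. \textbf{11} (2002), 363--392.

\bibitem[JM12]{JM}
M.~Jonsson and M.~Musta\c{t}\u{a}, \emph{Valuations and asymptotic invariants for
sequences of ideals}, Ann. Inst. Fourier \textbf{62} (2012), 2145--2209.

\bibitem[Kat70]{Katz}
N.~Katz, \emph{Nilpotent connections and the monodromy theorem: applications of a result
of Turrittin}, Publ. Math. IH\'ES \textbf{39} (1970), 175--232.

\bibitem[MMS18]{MMS}
M.~Mauri, E.~Mazzon, and M.~Stevenson, \emph{Essential skeletons of pairs and the
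geometric P=W conjecture}, arXiv:1810.11837v1.

\bibitem[Tem14]{Tem}
M.~Temkin, \emph{Metrization of differential pluriforms on Berkovich analytic spaces},
arXiv:1410.3079.

\end{thebibliography}

\end{document}
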